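\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\rnd}{\mathtt{rnd}}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}

\begin{document}

\title{Linear-time version of the Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
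We give a deterministic algorithm which finds the assignment promised by the local lemma in linear time, for all instances of bounded degree and arity, and all probabilities below Shearer's bound. This was previously known for dependency graphs of slow growth. Under a polynomial criterion we also solve $k$-CNF formulas in linear time with a constant which does not depend on $k$. The main tool is a window argument for the Moser--Tardos algorithm, due to Cs\'oka, Grabowski, M\'ath\'e, Pikhurko and Tyros, which we apply to the history of the algorithm in place of the dependency graph.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\textbf{Conventions.} We write $\N=\{0,1,\ldots\}$ and $[b]=\{0,\ldots,b-1\}$. Logarithms are to base $2$. Running times refer to a random access machine whose words have logarithmically many bits in the size of the input.

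\medskip
\textbf{Local Lemma.} An \emph{instance} consists of a finite set $V$ of variables, which take values in $[b]$ for some $b\ge2$, and a set $\cC$ of $m$ \emph{clauses}. A clause $A$ is given by a non-empty set $\Var(A)\subset V$ and a list $\Bad(A)\subset[b]^{\Var(A)}$ of forbidden assignments. Every variable is assumed to occur in some clause. An assignment $V\to[b]$ \emph{violates} $A$ if its restriction to $\Var(A)$ is in $\Bad(A)$, and it is \emph{satisfying} if it violates no clause. Let $p_A$ be the probability that a uniformly random assignment violates $A$. Two clauses \emph{meet} if they have a common variable.

The local lemma is due to Erd\H{o}s and Lov\'asz \cite{EL}. Its sharp form is the following.

\begin{theorem}[Shearer \cite{Sh}]\label{lll}
Let $d\ge2$. If every clause meets at most $d$ other clauses and $p_A<(d-1)^{d-1}/d^d$ for all $A$, then there is a satisfying assignment.
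\end{theorem}

Suppose that $b$, $d$ and the number of variables in a clause are bounded. Then the randomized algorithm of Moser and Tardos finds a satisfying assignment in expected time $O(m)$ \cite{MT,KS}. The known deterministic algorithms for general instances take polynomial time with a considerably larger exponent. The problem which we settle is whether randomness is needed for linear time.

\medskip
\textbf{Linear-time Local Lemma.} The answer is that it is not needed, in the whole range of Theorem~\ref{lll}.

\begin{theorem}[Linear-time Local Lemma]\label{intro}
Fix $b,d\ge2$ and $k\ge1$. There is a deterministic algorithm which finds a satisfying assignment in time $O(m)$ for every instance in which each clause $A$ has at most $k$ variables, meets at most $d$ other clauses, and has $p_A<(d-1)^{d-1}/d^d$.
\end{theorem}

We deduce this from Theorem~\ref{main}, which covers the general asymmetric condition of Shearer and lets $b$, $k$ and $d$ grow. For Boolean formulas with growing $k$ we obtain the following.

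\begin{theorem}\label{cnf}
Consider $k$-CNF formulas with $m$ clauses, in which every clause has $k$ distinct variables and meets at most $d$ other clauses.
\begin{enumerate}[(i),nosep]
\item For every $\eps>0$ there is $C$ such that the formulas with $2\le d\le2^{(1-\eps)k}/e$ can be satisfied deterministically in time $2^{Ck}m$.
\item The formulas with $d+1\le2^{k/210}$ can be satisfied deterministically in time $O(km)$, where the implied constant is absolute.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}[(i),nosep,wide]
\item In Theorem~\ref{intro} and Theorem~\ref{cnf}(ii) the running time is proportional to the length of the input. The constants are very large, and neither they nor the number $210$ have been optimized.
\item For each fixed $k$, Theorem~\ref{intro} applies to $k$-CNF formulas with $2\le d\le2^k/e$. There are unsatisfiable formulas with $d=(1+o(1))2^k/e$ \cite{GST}.
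\item An edge of a $k$-uniform hypergraph is non-monochromatic when two $k$-clauses hold. So Theorem~\ref{cnf}(ii) gives a proper $2$-coloring in linear time whenever each edge intersects at most $2^{k/210-1}$ edges, itself included.
\end{enumerate}
\end{remarks}

\textbf{Windows in the history of the Moser--Tardos algorithm.} Cs\'oka, Grabowski, M\'ath\'e, Pikhurko and Tyros \cite{CGMPT} proved a Borel local lemma by showing that, on graphs of subexponential growth, distant variables in the Moser--Tardos algorithm can share their random bits. The reason is a localization principle. If some variable is resampled many times, then the growth assumption gives a bounded window in which there are many resamplings, few of them near the boundary. The record of these resamplings, called a landscape, determines more bits than it takes to describe. So the table of bits only has to look random in bounded windows.

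We use this principle to dispense with random bits altogether. On an expander the dependency graph has no windows with small boundary, so we look for them in the history of the run. Consider the first resampling whose recent past is large. All earlier resamplings have a small recent past, so up to that moment the history itself grows slowly, and a window exists. It follows that on every graph of bounded degree, a table which passes certain local tests makes the algorithm resample each variable a bounded number of times. A random table fails a given test with probability smaller than any prescribed inverse power of the number of tests which meet it.

The second tool, which we call \emph{nested freezing}, finds such a table. One greedy pass assigns almost all entries. The remaining problem is much smaller, but its failure probabilities are worse. We repair them by passing to new tests, each of which asks that few of the old tests nearby come close to failing, and then we recurse. The new tests cost more to evaluate, but the number of tests falls faster than the cost rises.

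\medskip
\textbf{Previous results and open questions.} The first algorithm for the local lemma, due to Beck \cite{Be}, is deterministic and takes polynomial time under a polynomial criterion. Moser and Tardos \cite{MT} derandomized their algorithm in polynomial time for bounded degrees. Chandrasekaran, Goyal and Haeupler \cite{CGH} allowed unbounded degrees when there is a slack $\eps$ in the exponent, as in Theorem~\ref{cnf}(i). Their running time is roughly $m^{3+1/\eps}$. Harris \cite{Ha} simplified and generalized this, again with an exponent which depends on $\eps$. In Theorem~\ref{cnf}(i) the exponent of $m$ is $1$.

Running time is not the subject of \cite{CGMPT}. The closest earlier result is in its successor \cite{CGMPT2}, which gives a deterministic linear-time algorithm for dependency graphs of subexponential, or sufficiently small exponential, growth. That algorithm tries all values of a bounded number of shared bits. We know of no earlier deterministic linear-time algorithm for general dependency graphs of bounded degree, even under a polynomial criterion.

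Several other ideas are borrowed. Finding a locally good table by a second application of the local lemma is due to Bernshteyn and Yu \cite{BY}, who also assume a bound on growth. Davies-Peck \cite{DP} studied the growth of witness trees in order to truncate them, under a polynomial criterion. Grounded landscapes are heaps of pieces in the sense of Viennot \cite{Vi}, and their connection with the Moser--Tardos algorithm under Shearer's condition is due to Kolipaka and Szegedy \cite{KS}. The greedy pass is the method of conditional expectations \cite{ES}, and freezing goes back to Beck \cite{Be} and to Molloy and Reed \cite{MR}. Fixing variables in groups, at a polynomial loss for each group, is from Fischer and Ghaffari \cite{FG}. Treating the failures of one algorithm as a new instance with a better criterion is from \cite{CP,FG}.

We do not remove the exponential slack when $k$ grows. In particular we leave open whether $k$-CNF formulas with $d\le2^k/e$ can be satisfied deterministically in time polynomial in both $m$ and $2^k$. Our algorithm is also sequential, and it would be interesting to have a parallel one with linear work.

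\subsection{Basic notation and definitions}\mbox{}

The \emph{dependency graph} joins two clauses if they meet. We write $B(A,j)$ for the set of clauses at distance at most $j$ from $A$ in this graph. A set of clauses is \emph{independent} if no two of its members meet. An instance is \emph{$K$-bounded}, for an integer $K\ge2$, if $b^{|\Var(A)|}\le K$ and $|B(A,1)|\le K$ for every clause $A$. In that case $|B(A,j)|\le K^j$.

For $S\subset\cC$ and $z\in\mathbb C^{\cC}$ let
\[
Z_S(z):=\sum_{I\subset S\text{ independent}}(-1)^{|I|}\prod_{A\in I}z_A .
\]
For $A\in S$, separating the sets which contain $A$ gives
\begin{equation}\label{rec}
Z_S=Z_{S\setminus\{A\}}-z_AZ_{S\setminus B(A,1)}.
\end{equation}
A vector $q\in[0,\infty)^{\cC}$ satisfies \emph{Shearer's condition} if $Z_{\cC}(z)\ne0$ whenever $|z_A|\le q_A$ for all $A$. Scott and Sokal \cite{SS} showed that this is equivalent to the original condition of \cite{Sh}, namely $Z_S(q)>0$ for all $S$. We only use the first form.

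\begin{example}\label{ex}
A $k$-CNF formula is an instance with $b=2$ in which each $\Bad(A)$ has one element, so $p_A=2^{-k}$. If $2\le d\le2^{(1-\eps)k}/e$, then it is $K$-bounded for $K=2^k$, and
\[
K^\eps p_A\le\frac1{ed}<\frac{(d-1)^{d-1}}{d^d}.
\]
By Lemma~\ref{shearer} in the appendix, $(K^\eps p_A)_{A\in\cC}$ satisfies Shearer's condition.
\end{example}

\section{The two algorithms}

\subsection{Moser--Tardos algorithm with a finite table}\label{mta}\mbox{}

A \emph{cell} is an element of $V\times\N$, and $\{v\}\times\N$ is the \emph{column} of $v$. A \emph{piece} is a pair $(A,h)$, where $A$ is a clause and $h\colon\Var(A)\to\N$. The values of $h$ are the \emph{heights} of the piece, and it \emph{occupies} the cells $(v,h(v))$ for $v\in\Var(A)$.

Let $N\ge2$. A \emph{table} is a function $\rnd\colon V\times[N]\to[b]$. A piece $(A,h)$ with heights in $[N]$ is \emph{violated} by the table if the function $v\mapsto\rnd(v,h(v))$ belongs to $\Bad(A)$.

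Given a table, the Moser--Tardos algorithm keeps a function $H\colon V\to\N$, initially zero. Its current assignment is $v\mapsto\rnd(v,H(v))$. If this assignment is satisfying then the algorithm outputs it. Otherwise it picks a violated clause $A$, \emph{records} the piece $(A,H|_{\Var(A)})$, and adds $1$ to $H(v)$ for each $v\in\Var(A)$. If now $H(v)=N$ for some $v$, then the algorithm stops and we say that it \emph{overflows} at $v$. Otherwise it repeats.

Each clause is picked at most $N$ times. We keep a queue of the clauses which may be violated, and append $B(A,1)$ to it whenever $A$ is picked. For a $K$-bounded instance the run therefore takes time $NK^{O(1)}m$.

\subsection{Tests and guards}\label{tests}\mbox{}

The second algorithm works with a finite set $W$ of $[b]$-valued variables. In our main application $W$ is the set $V\times[N]$ of cells of a table.

A \emph{test} $T$ consists of a non-empty set $\Var(T)\subset W$ and a function $f_T\colon[b]^{\Var(T)}\to\N$. An assignment \emph{passes} $T$ if it makes $f_T$ zero. Tests meet if they share a variable. We use distance and independence in a family of tests as we do for clauses, and we write $B_{\cT}(T,j)$ for the balls in a family $\cT$. Different members of a family may have the same variables and the same function. We put $\Var(\cT):=\bigcup_{T\in\cT}\Var(T)$.

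Let $D\ge\max(b,3)$ be an integer. A family $\cT$ has \emph{order $D$} if every $T\in\cT$ satisfies
\[
|\Var(T)|\le D,\qquad|B_{\cT}(T,1)|\le D,\qquad f_T\le2^{D^2}.
\]
The last condition only serves to bound the cost of arithmetic.

The algorithm assigns the variables one at a time and never changes an assigned variable. At any moment, the \emph{value} $\val(T)$ is the expectation of $f_T$ when the unassigned variables are chosen uniformly and independently. To \emph{evaluate} a test in a family of order $D$ means to compute the integer $b^D\val(T)$. We use three evident properties.
\begin{enumerate}[(V1),nosep]
\item If $v$ is unassigned, then $\val(T)$ is the average of the $b$ values which $T$ can have after $v$ is assigned.
\item Assigning one variable multiplies $\val(T)$ by at most $b$.
\item If $J$ is an independent set of tests, then the conditional expectation of $\prod_{T\in J}f_T$ is $\prod_{T\in J}\val(T)$.
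\end{enumerate}

A \emph{guard} is a pair $(\cT,\theta)$ consisting of a family of tests and a positive number. The algorithm \emph{posts} and \emph{lifts} guards, and several may be posted at once. A posted guard $(\cT,\theta)$ \emph{freezes} all variables of all $T\in\cT$ with $\val(T)\ge\theta$. A variable is \emph{free} if it is unassigned and no posted guard freezes it. Only free variables will ever be assigned.

\begin{lemma}\label{guard}
As long as a guard $(\cT,\theta)$ remains posted, every variable which it freezes stays frozen, and every $T\in\cT$ with $\val(T)\le b\theta$ keeps this property.
\end{lemma}

\begin{proof}
The value of $T\in\cT$ changes only when one of its variables is assigned, and this requires $\val(T)<\theta$. That gives the first statement, and together with (V2) it gives the second.
\end{proof}

Let $X\subset W$, and let $w$ be a positive weight function on a family $\cT$. A \emph{greedy pass} over $X$ visits each variable of $X$ once. If the variable is free when it is visited, it is assigned so as to minimize $\sum_{T\in\cT}w(T)\val(T)$. Otherwise it is skipped. By (V1), a greedy pass does not increase this sum.

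\subsection{Nested freezing}\label{nested}\mbox{}

Let $\cU$ be a family of order $D$ and let $P:=D^{-70}$. For $T\in\cU$ we define a test $T^*$ by
\begin{equation}\label{star}
\Var(T^*):=\Var(B_{\cU}(T,2)),\qquad f_{T^*}:=P^{-16}\sum_J\prod_{S\in J}f_S,
\end{equation}
where $J$ runs over the independent $16$-element subsets of $B_{\cU}(T,2)$. Let $\cU^*$ be the family of the tests $T^*$, with one member for each $T\in\cU$.

The procedure $\Solve(\cT,D)$ takes a non-empty family $\cT$ of order $D$. It may be called when some variables are already assigned and some guards are already posted. We call these the \emph{outer guards}, and they stay posted throughout the call. With $P=D^{-70}$, the procedure is as follows.

\smallskip
\emph{Step 1.} Post the guard $(\cT,P^2)$, make a greedy pass over $\Var(\cT)$ with all weights on $\cT$ equal to $1$, and lift the guard. Let $\mathcal X$ be the set of tests in $\cT$ with value at least $P^2$. Let $\cU$ be the set of tests in $\cT$ which meet a member of $\mathcal X$. If $\cU$ is empty, return.

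\smallskip
\emph{Step 2.} Post the guard $(\cU,P)$, call $\Solve(\cU^*,D^5)$, and lift the guard. Let $\mathcal Y$ be the set of tests in $\cU$ with value at least $P$.

\smallskip
\emph{Step 3.} Choose a maximal independent subset $I$ of $\mathcal Y$, and set $u(T):=0$ for all $T\in\cU$. For each $S\in I$ in turn, make a greedy pass over $\Var(\mathcal Y\cap B_{\cU}(S,1))$ with the weights $w(T)=D^{-2u(T)}$ on the family $B_{\cU}(S,2)$, and then add $1$ to $u(T)$ for all $T\in B_{\cU}(S,2)$.

\section{Preliminaries on landscapes}

In this section we fix an instance. The terminology follows \cite{CGMPT}, although our landscapes carry no forest structure.

\subsection{Landscapes}\mbox{}

A \emph{landscape} is a finite set $F$ of pieces which can be listed in such an order that, in every column, later pieces occupy strictly higher cells than earlier ones. In particular no cell is occupied twice, and every subset of a landscape is a landscape. The pieces recorded in a run of the Moser--Tardos algorithm form a landscape.

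A piece of $F$ is a \emph{top piece} if in none of its columns is a higher cell occupied by $F$. Let $\Top(F)$ be the set of clauses of the top pieces. Two top pieces have no column in common, so $\Top(F)$ is independent. It is non-empty when $F$ is, because the last piece in the list is a top piece. We say that $F$ is \emph{pointed at $A$} if $\Top(F)=\{A\}$.

For $z\in\mathbb C^{\cC}$ we write $z^F:=\prod_{(A,h)\in F}z_A$. A landscape with heights in $[N]$ \emph{occurs} in a table if all its pieces are violated. Its pieces occupy disjoint sets of cells, so it occurs in a uniformly random table with probability $p^F$, where $p=(p_A)_{A\in\cC}$.

\subsection{Grounded landscapes}\mbox{}

A piece of $F$ is \emph{floating} if it occupies a cell $(v,i)$ with $i>0$ such that $(v,i-1)$ is not occupied by $F$. A landscape is \emph{grounded} if it has no floating pieces.

The \emph{grounding} $\overline F$ of $F$ is obtained by renumbering the occupied cells of each column as $0,1,2,\ldots$, in increasing order. It is a grounded landscape whose pieces correspond to those of $F$. We have $\Top(\overline F)=\Top(F)$ and $p^{\overline F}=p^F$.

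\begin{lemma}\label{recover}
A landscape $F$ is determined by $\overline F$, the set of those pieces of $\overline F$ which correspond to floating pieces of $F$, and the heights of these floating pieces in $F$.
\end{lemma}

\begin{proof}
We recover each column from the bottom up. The order of the pieces in the column is known from $\overline F$, and the heights of the floating ones are given. A piece which is not floating has height $0$ if it is the lowest piece in the column, and otherwise it lies directly above its predecessor.
\end{proof}

\subsection{Counting landscapes}\mbox{}

\begin{lemma}\label{grounded}
Suppose that $\lambda>1$ and that $\lambda p$ satisfies Shearer's condition. For a clause $A$ and $s\ge1$, let $a_s$ be the sum of $p^F$ over the grounded landscapes $F$ which have $s$ pieces and are pointed at $A$. Then
\[
a_s\le\frac{\lambda^{-s/2}}{1-\lambda^{-1/2}}.
\]
\end{lemma}

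\begin{proof}
Let $t\in\mathbb C$ with $|t|\le\lambda$. Setting $z_A=0$ in Shearer's condition shows that $Z_{\cC\setminus\{A\}}(tp)\ne0$, so we may define
\[
g(t):=p_A\,\frac{Z_{\cC\setminus B(A,1)}(tp)}{Z_{\cC\setminus\{A\}}(tp)}.
\]
Now set $z_A=\omega p_A$, where $|\omega|\le\lambda$, and keep $z_{A'}=tp_{A'}$ for $A'\ne A$. Shearer's condition and \eqref{rec} give $1-\omega g(t)\ne0$. Hence $|g(t)|<1/\lambda$.

By Lemma~\ref{inversion} in the appendix and by \eqref{rec},
\[
1+\sum_{s\ge1}a_st^s=\frac{Z_{\cC\setminus\{A\}}(tp)}{Z_{\cC}(tp)}=\frac1{1-tg(t)}
\]
as power series. The right-hand side is holomorphic for $|t|<\lambda$, and on the circle $|t|=\lambda^{1/2}$ its modulus is at most $1/(1-\lambda^{-1/2})$. Cauchy's estimate finishes the proof.
\end{proof}

\begin{lemma}\label{count}
In the setting of Lemma~\ref{grounded}, let $\gamma\in(0,1]$, and let $M$ satisfy $N^{|\Var(A')|}\le M$ for all clauses $A'$. Consider the landscapes $F$ which are pointed at $A$, have heights in $[N]$, and have $s$ pieces of which at most $\gamma s$ are floating. The sum of $p^F$ over them is at most
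\[
\frac{\lambda^{-s/2}}{1-\lambda^{-1/2}}\left(\frac{eM}{\gamma}\right)^{\gamma s}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{recover}, the number of such landscapes with a given grounding is at most
\[
\sum_{j\le\gamma s}\binom sjM^j\le\left(\frac M\gamma\right)^{\gamma s}\sum_{j=0}^s\binom sj\gamma^j\le\left(\frac{eM}{\gamma}\right)^{\gamma s}.
\]
Now apply Lemma~\ref{grounded}.
\end{proof}

\section{Local Lemma in linear time}

\subsection{Analysis of the Moser--Tardos algorithm}\mbox{}

Fix an integer $\ell\ge4$ and put
\begin{equation}\label{params}
N:=2^\ell,\qquad\delta:=\ell^{-2},\qquad r:=\ell^3.
\end{equation}
Then $\delta N\ge1$. Since $(1+\delta)^{1/\delta}\ge2$, we also have $(1+\delta)^r\ge N$.

A \emph{window at $A$} is a landscape $F$ with heights in $[N]$ such that
\begin{enumerate}[(W1),nosep]
\item $F$ is pointed at $A$, and the clauses of its pieces lie in $B(A,2r)$,
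\item $N\le|F|\le N^2$, and
\item at most $2\delta|F|$ of its pieces are floating.
\end{enumerate}
Let $\cL(A)$ be the set of windows at $A$. What matters about these parameters is that the size of a window is much larger than its radius.

The next theorem is the localization principle of \cite{CGMPT}, with no assumption on the dependency graph.

\begin{theorem}\label{window}
If the Moser--Tardos algorithm overflows on a table, then some window occurs in that table.
\end{theorem}

\begin{proof}
All pieces in this proof are recorded pieces, so they are all violated. It is enough to show that some set of them is a window.

Call $y'$ a \emph{parent} of $y$ if, in some column, $y'$ occupies the cell directly below that of $y$. A parent is recorded earlier than its child, and their clauses meet. The cells of a column are recorded consecutively, starting from height $0$. Hence, for any set $F$ of pieces, a piece of $F$ whose parents all belong to $F$ is not floating in $F$.

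For a set $X$ of pieces let $X^{(0)}:=X$, and let $X^{(j+1)}$ consist of the pieces of $X^{(j)}$ and their parents. Call a piece $y$ \emph{large} if $|\{y\}^{(r)}|\ge N$. We claim that there are a piece $x=(A,h)$ and a set $X$ of $N-1$ pieces recorded before $x$, such that
\begin{enumerate}[(a),nosep]
\item no piece of $X$ is large,
\item every piece of $X$ is a parent of a piece of $X\cup\{x\}$, and
\item the clauses of the pieces of $X$ lie in $B(A,r)$.
\end{enumerate}
Suppose first that there is a large piece, and let $x$ be the earliest one. Explore $\{x\}^{(r)}$ by breadth-first search from $x$, passing from pieces to their parents, and let $X$ consist of the first $N-1$ pieces found after $x$. Then (b) and (c) are clear, and (a) holds by the choice of $x$. Suppose next that there is no large piece, and let the algorithm overflow at $v$. Let $x$ be the piece which occupies $(v,N-1)$, and let $X$ consist of the pieces which occupy $(v,0),\ldots,(v,N-2)$. Again (a), (b) and (c) hold, which proves the claim.

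By (a) we have
\[
|X^{(r)}|\le\sum_{y\in X}|\{y\}^{(r)}|\le(N-1)|X|<(1+\delta)^r|X|.
\]
So there is $j\in\{1,\ldots,r\}$ with
\begin{equation}\label{folner}
|X^{(j)}|\le(1+\delta)|X^{(j-1)}|.
\end{equation}
Let $F:=X^{(j)}\cup\{x\}$. The piece $x$ was recorded last among the pieces of $F$, so it is a top piece. Every other piece of $F$ is a parent of a piece of $F$, so it is not a top piece. Together with (c) and $j\le r$, this gives (W1). Next, $N\le|F|\le(N-1)^2+1$, which gives (W2). Finally, the pieces of $X^{(j-1)}$ have all their parents in $F$. By \eqref{folner}, the number of floating pieces is therefore at most $1+\delta|F|\le2\delta|F|$, which is (W3).
\end{proof}

\subsection{Analysis of nested freezing}\mbox{}

\begin{lemma}\label{boost}
If $\cU$ has order $D$ then $\cU^*$ has order $D^5$. If moreover all tests of $\cU$ have value at most $DP^2$, where $P=D^{-70}$, then all tests of $\cU^*$ have value at most $(D^5)^{-210}$.
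\end{lemma}

\begin{proof}
We have $|B_{\cU}(T,2)|\le D^2$. So $T^*$ has at most $D^3$ variables, and the sum in \eqref{star} has at most $D^{32}$ terms. If $T^*$ meets $S^*$ then $S\in B_{\cU}(T,5)$, which leaves at most $D^5$ possibilities for $S$. Since $D\ge3$,
\[
f_{T^*}\le D^{1120}\cdot D^{32}\cdot2^{16D^2}\le2^{D^{10}}.
\]
Thus $\cU^*$ has order $D^5$. Under the additional assumption, (V3) gives
\[
\val(T^*)\le D^{32}(DP)^{16}=D^{-1072}\le(D^5)^{-210}.\qedhere
\]
\end{proof}

\begin{lemma}\label{correct}
Suppose that $\cT$ has order $D$, and that all its tests have value at most $D^{-210}$ when $\Solve(\cT,D)$ is called. Then
\begin{equation}\label{shrink}
|\cU|\le D^{-69}|\cT|,
\end{equation}
and the recursive call, if there is one, satisfies the same assumptions with $D^5$ in place of $D$. The procedure assigns only variables of $\Var(\cT)$, and it terminates. When it returns, no variable of $\Var(\cT)$ is free, and all tests of $\cT$ have value less than $1$.
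\end{lemma}

\begin{proof}
We use induction on $|\cT|$, for arbitrary outer guards.

\emph{Step 1.} The sum of the values of the tests in $\cT$ is initially at most $P^3|\cT|$, and the pass does not increase it. Hence $|\mathcal X|\le P|\cT|$, and \eqref{shrink} follows. By Lemma~\ref{guard} and $b\le D$, all tests of $\cT$ have value at most $DP^2$ after the pass.

Call a variable of $\Var(\cT)$ \emph{pending} if it is free at the end of Step~1. By Lemma~\ref{guard} applied to the outer guards, no other variable of $\Var(\cT)$ can be free later in the call. A pending variable was skipped in the pass, and not on account of an outer guard, so it belongs to a test in $\mathcal X$. Consequently
\begin{equation}\label{pending}
\text{every test of $\cT$ which contains a pending variable is in $\cU$.}
\end{equation}
If $\cU$ is empty then nothing is pending, and we are done.

\emph{Step 2.} By Lemma~\ref{boost} the recursive call satisfies the assumptions, and $|\cU^*|<|\cT|$ by \eqref{shrink}. So the induction hypothesis applies to it. It assigns only variables of $\Var(\cU^*)=\Var(\cU)$. When it returns, each of these variables is assigned, or frozen by an outer guard, or frozen by $(\cU,P)$. Therefore, once this last guard is lifted, every free variable of $\Var(\cT)$ belongs to a test in $\mathcal Y$. By Lemma~\ref{guard}, all tests of $\cU$ have value at most $DP$.

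We also know that $\val(T^*)<1$ for all $T\in\cU$. An independent set $J\subset\mathcal Y\cap B_{\cU}(T,2)$ with $16$ elements would contribute at least $1$ to $\val(T^*)$, by \eqref{star} and (V3). So the set $I$ of Step~3 satisfies
\begin{equation}\label{fifteen}
|I\cap B_{\cU}(T,2)|\le15\qquad\text{for all }T\in\cU.
\end{equation}

\emph{Step 3.} We claim that before and after the treatment of each $S\in I$,
\begin{equation}\label{invariant}
\val(T)\le DP\cdot D^{2u(T)}\qquad\text{for all }T\in\cU.
\end{equation}
This holds at the start. The pass for $S$ does not affect the tests of $\cU$ outside $B_{\cU}(S,2)$. Before the pass, \eqref{invariant} gives
\[
\sum_{T\in B_{\cU}(S,2)}D^{-2u(T)}\val(T)\le D^2\cdot DP.
\]
The pass does not increase this sum, so afterwards each of its terms is at most $D^2\cdot DP$. Increasing $u$ by $1$ on $B_{\cU}(S,2)$ restores \eqref{invariant}.

By \eqref{fifteen} we have $u\le15$ at the end, so the tests of $\cU$ have value at most $D^{31}P<1$. By \eqref{pending} the values of the other tests of $\cT$ have not changed since Step~1, so they are at most $DP^2<1$. Finally, $I$ is maximal, so every test in $\mathcal Y$ meets a member of $I$. Hence every variable of $\Var(\cT)$ which was free at the start of Step~3 has been visited. It is now assigned or frozen by an outer guard.
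\end{proof}

\begin{theorem}\label{poly}
Let $\cT$ be a family of $m$ tests of order $D$, with $\mathbb E f_T\le D^{-210}$ for all $T\in\cT$. Suppose that each of them can be evaluated in time $\tau D^{11}$, where $\tau\ge1$. Then $\Solve(\cT,D)$, started with no assigned variables and no guards, finds an assignment of $\Var(\cT)$ which passes all tests of $\cT$. Step~1 of the outermost call takes time $O(\tau D^{13}m)$, and everything else takes time $O(\tau m)$. The implied constants are absolute.
\end{theorem}

\begin{proof}
There are no outer guards, so by Lemma~\ref{correct} all variables of $\Var(\cT)$ get assigned. The final value of a test is then a natural number less than $1$, and the test is passed.

Each call makes at most one recursive call. Let $\Solve(\cT_t,D_t)$ be the call at depth $t$, and let $m_t:=|\cT_t|$. Thus $m_0=m$ and $D_0=D$, and by \eqref{shrink}
\begin{equation}\label{levels}
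D_{t+1}=D_t^5,\qquad m_{t+1}\le D_t^{-69}m_t.
\end{equation}
For each $t$, every variable of $\Var(\cT_t)$ stores the list of tests of $\cT_t$ which contain it. Every test $T^*$ stores the ball in \eqref{star} and which pairs of its members meet.

We first show that a test of $\cT_t$ can be evaluated in time $c\tau D_t^{11}$, for an absolute constant $c\ge1$. For $t=0$ this is assumed. To evaluate $T^*\in\cT_{t+1}$ we evaluate at most $D_t^2$ tests of $\cT_t$, and by (V3) we add up at most $D_t^{32}$ products of $16$ of the results. We then multiply by $D_t^{1120}b^{D_{t+1}-16D_t}$. All integers involved have $O(D_t^{10})$ bits, so with schoolbook arithmetic the time is at most
\[
D_t^2\cdot c\tau D_t^{11}+O(D_t^{52}).
\]
This is at most $c\tau D_{t+1}^{11}$ if $c$ is large enough.

At depth $t$ there is at most one posted guard from each depth $s\le t$. To decide whether a variable is free, we evaluate at most $D_s$ tests of $\cT_s$ for each $s\le t$. This takes time $O(\tau D_t^{12})$. To choose how to assign it, we make $b\le D_t$ evaluations of each test of $\cT_t$ which contains it. So a visit to a variable costs $O(\tau D_t^{12})$ for each such test. There are at most $m_tD_t$ pairs consisting of a test and one of its variables. Hence Step~1 at depth $t$ takes time $O(\tau m_tD_t^{13})$.

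The remaining work at depth $t$ is to build $\cT_{t+1}$, to find $\mathcal Y$ and $I$, and to make at most $m_{t+1}$ passes, each over at most $D_t^2$ variables. It takes time $O(\tau m_{t+1}D_t^{15})$, which is $O(\tau m_{t+1}D_{t+1}^{13})$. By \eqref{levels}, everything other than Step~1 at depth $0$ therefore takes time at most a constant multiple of
\[
\tau\sum_{t\ge0}m_{t+1}D_{t+1}^{13}\le\tau\sum_{t\ge0}m_tD_t^{-4}\le2\tau m.\qedhere
\]
\end{proof}

\subsection{Linear-time Local Lemma}\mbox{}

\begin{theorem}\label{main}
For every $\eps>0$ there are a constant $C$ and a deterministic algorithm with the following property. Given $K$ and a $K$-bounded instance with $m$ clauses such that $(K^\eps p_A)_{A\in\cC}$ satisfies Shearer's condition, the algorithm finds a satisfying assignment in time at most $K^Cm$.
\end{theorem}

\begin{proof}
Let $c_\eps:=(1-2^{-\eps/4})^{-2}$. Choose $\ell\ge4$, depending only on $\eps$, so large that
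\begin{equation}\label{ell}
\frac2{\ell^2}\Bigl(\ell+\log\frac{e\ell^2}2\Bigr)\le\frac\eps4
\qquad\text{and}\qquad
\frac{\eps\,2^\ell}4\ge1050\,\ell^3+\log c_\eps .
\end{equation}
Define $N$, $\delta$ and $r$ by \eqref{params}, and let $D:=K^{5r}$. The implied constants in this proof depend only on $\eps$.

We regard the cells in $V\times[N]$ as $[b]$-valued variables. For each clause $A$ we define a test $T_A$. Its variables are the cells $(v,i)$ such that $i\in[N]$ and $v$ belongs to a clause in $B(A,2r)$. Its function is the number of windows in $\cL(A)$ which occur. Let $\cT$ be the family of these $m$ tests. We check the assumptions of Theorem~\ref{poly}.

\emph{Order.} Clearly $D\ge\max(b,3)$. The test $T_A$ has at most $K^{2r}\cdot K\cdot N\le D$ variables. It meets $T_{A'}$ only if $A'\in B(A,4r+1)$, so it meets at most $D$ tests. Since $2^{|\Var(A')|}\le K$ for every clause $A'$, we have $N^{|\Var(A')|}\le K^\ell$. So there are at most $K^{2r+\ell}\le K^{3r}$ pieces with heights in $[N]$ and with a clause in $B(A,2r)$. It follows that
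\[
f_{T_A}\le|\cL(A)|\le K^{3rN^2}\le2^D,
\]
where we used $3r\log K\le K^{3r}$ and $N^2\le K^{2r}$. Thus $\cT$ has order $D$.

\emph{Expectation.} We apply Lemma~\ref{count} with $\lambda=K^\eps$, $\gamma=2\delta$ and $M=K^\ell$. Since $K\ge2$, the first inequality in \eqref{ell} gives
\[
(eM/\gamma)^\gamma\le K^{\gamma(\ell+\log(e/\gamma))}\le K^{\eps/4}.
\]
Using the second inequality in \eqref{ell}, we obtain
\[
\mathbb E f_{T_A}=\sum_{F\in\cL(A)}p^F\le\sum_{s\ge N}\frac{K^{-\eps s/4}}{1-K^{-\eps/2}}\le c_\eps K^{-\eps N/4}\le K^{-1050r}=D^{-210}.
\]

\emph{Evaluation.} We list $\cL(A)$ by inspecting all sets of at most $N^2$ of the pieces counted above. Given a partially filled table, the conditional probability that a window occurs is the product of the conditional probabilities that its pieces are violated, because they occupy disjoint sets of cells. Each factor is computed by going through at most $K$ forbidden assignments. So $T_A$ can be evaluated in time $K^{O(1)}$.

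By Theorem~\ref{poly}, in time $K^{O(1)}m$ we find a table in which no window occurs. We run the Moser--Tardos algorithm on this table, which also takes time $K^{O(1)}m$. By Theorem~\ref{window} it does not overflow, so it outputs a satisfying assignment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro}]
The instances in question are $K$-bounded for $K=\max(b^k,d+1)$. Each $p_A$ is a multiple of $b^{-k}$ which is less than $(d-1)^{d-1}/d^d$. So there is $\eps>0$, depending only on $b$, $k$ and $d$, such that $K^\eps p_A<(d-1)^{d-1}/d^d$ for all $A$. Now apply Lemma~\ref{shearer} and Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cnf}]
Part (i) follows from Example~\ref{ex} and Theorem~\ref{main}.

For part (ii), fix $k_0\ge210$ such that $\lfloor2^{k/210}\rfloor\ge k$ for all $k\ge k_0$. If $k<210$ then the clauses are pairwise disjoint and the problem is trivial. If $210\le k<k_0$ then $\max(d,2)\le2^k/e$, and these finitely many cases are covered by Theorem~\ref{intro}. So let $k\ge k_0$. We regard each clause as a test, whose function is the indicator of its violation.

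Suppose that $2^k>m$. Shorten every clause to $k':=\lfloor\log m\rfloor+1$ literals. The values now add up to $m2^{-k'}<1$, so one greedy pass with unit weights and no guard satisfies the formula. For each clause we store $2^{k'}$ times its value, which is an integer with $O(\log m)$ bits. To assign a variable, we compare the sums of these integers over its positive and its negative occurrences, and then we double each of them or set it to zero. The pass thus takes time $O(km)$.

Suppose that $2^k\le m$. The clauses form a family of order $D:=\lfloor2^{k/210}\rfloor$, with values $2^{-k}\le D^{-210}$. Theorem~\ref{poly} applies with $\tau=O(1)$. We carry out Step~1 of the outermost call as in the previous paragraph, storing $2^k$ times each value. Whether a variable is frozen is read off from the same integers, so this step takes time $O(km)$. The rest takes time $O(m)$.
\end{proof}

\appendix
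\section{Some standard lemmas}

Both lemmas below are well known, and proofs are included to keep the paper self-contained. The first is a case of the inversion formula for heaps \cite{Vi}.

\begin{lemma}\label{inversion}
For every clause $A$ we have, as formal power series,
\[
1+\sum_Fz^F=\frac{Z_{\cC\setminus\{A\}}(z)}{Z_{\cC}(z)},
\]
where $F$ runs over the grounded landscapes pointed at $A$.
\end{lemma}

\begin{proof}
Let $G(z)$ be the sum of $z^F$ over all grounded landscapes, including the empty one. Let $I$ be an independent set of clauses. Given a grounded landscape, add one piece for each clause in $I$, occupying the lowest empty cell in each of its columns. This is a bijection from the grounded landscapes onto the grounded landscapes $F$ with $I\subset\Top(F)$. Its inverse removes the corresponding top pieces. Hence, for $S\subset\cC$,
\[
Z_S(z)G(z)=\sum_{F\text{ grounded}}z^F\sum_{I\subset S\cap\Top(F)}(-1)^{|I|}=\sum_{\substack{F\text{ grounded}\\ S\cap\Top(F)=\emptyset}}z^F .
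\]
For $S=\cC$ the right-hand side is $1$. For $S=\cC\setminus\{A\}$ it is the left-hand side in the statement.
\end{proof}

\begin{lemma}[\cite{Sh,SS}]\label{shearer}
Suppose that every clause meets at most $d$ others, where $d\ge2$. If $0\le q_A<(d-1)^{d-1}/d^d$ for all $A$, then $q$ satisfies Shearer's condition.
\end{lemma}

\begin{proof}
Fix $z$ with $|z_A|\le q_A$ for all $A$. We show by induction on $|S|$ that $Z_S\ne0$, and that
\begin{equation}\label{ratio}
\left|\frac{Z_S}{Z_{S\setminus\{A\}}}-1\right|<\frac1d\left(\frac d{d-1}\right)^{j-d+1}
\end{equation}
whenever $A\in S$ meets exactly $j$ other members of $S$. We have $Z_\emptyset=1$.

Remove the $j$ neighbors of $A$ from $S\setminus\{A\}$ one at a time. This expresses $Z_{S\setminus B(A,1)}/Z_{S\setminus\{A\}}$ as a product of $j$ ratios $Z_{S'\setminus\{A'\}}/Z_{S'}$, where $A'\in S'\subset S\setminus\{A\}$ and $A'$ meets $A$. Such an $A'$ meets at most $d-1$ other members of $S'$. By the induction hypothesis, each ratio has modulus at most $d/(d-1)$. Now \eqref{rec} gives \eqref{ratio}. Since $j\le d$, the right-hand side of \eqref{ratio} is at most $1/(d-1)\le1$, and so $Z_S\ne0$.
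\end{proof}

\end{document}
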